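\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A sharp order barrier for the discrete maximum principle\\
for anisotropic diffusion problems on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discretizations of strongly anisotropic diffusion problems by symmetric $M$-matrices are studied
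with no restriction on the mesh or the stencil. The class includes the finite element, weak Galerkin,
and finite volume methods on meshes adapted to preserve the maximum principle.
It is shown that the error of such a scheme with $N$ unknowns in $d$ dimensions cannot be smaller,
uniformly in the anisotropy, than a constant times $N^{-2/(d+m)}$. Here $m$ is the number of new
directions generated by the first Lie brackets of the directions of strong diffusion.
The bound concerns the true error for smooth solutions.
Uniform second-order accuracy is locally attainable if and only if the strong directions are integrable.
For non-integrable planar anisotropy in three dimensions the optimal order is exactly $3/2$, and a mesh of
size $h$ satisfying the anisotropic nonobtuse angle condition needs at least $ch^{-4}$ vertices
once the anisotropy ratio exceeds $h^{-2}$.
Sparse schemes attaining the optimal order are constructed, and an example shows that symmetry is essential.
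\end{abstract}

\section{Introduction}

The subject of this paper is the accuracy that can be reached, without losing the maximum principle,
in the numerical solution of the boundary value problem (BVP)
\begin{equation}\label{eq:pde}
\begin{cases}
Lu:=-\nabla\cdot(\cA\nabla u)=f & \text{in }\Omega,\\
u=g & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain and the symmetric diffusion matrix $\cA$ is strongly anisotropic.
By this we mean that $\cA$ is within a small distance $\delta$ of a smooth positive semidefinite field $\cA_0$
of constant rank $r$. The range $H(x)$ of $\cA_0(x)$ consists of the directions of strong diffusion.
A model in three dimensions is
\begin{equation}\label{eq:model}
\cA=I-nn^T+\delta I,\qquad |n(x)|=1,
\end{equation}
with anisotropy ratio $1+1/\delta$. Isoneutral mixing in ocean models has this form \cite{Redi}, and the
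helicity $n\cdot\operatorname{curl}n$ is generally nonzero there \cite{MJ}.
For every $\delta>0$, solutions with $f\le0$ take their maximum on $\partial\Omega$.

The usual way to obtain a discrete maximum principle (DMP) is to make the stiffness matrix an $M$-matrix;
see the survey \cite{BJK}. On a fixed stencil this cannot be done consistently for all $\cA$
\cite{Beckers,MW,NAE,Reisinger}. Two remedies have been developed for linear schemes.
One is to widen the stencil \cite{FM,NH}; the necessary width is studied by Mirebeau \cite{Mirebeau} and by
Chen and Li \cite{ChenLi}. The other is to adapt the mesh to $\cA$.
Li and Huang \cite{LH} show that P1 finite elements (FE) satisfy the DMP on meshes that are nonobtuse
in the metric $\cA^{-1}$, and Huang \cite{Huang} weakens this to a Delaunay-type condition in the plane.
Huang and Wang \cite{HW} obtain conditions of nonobtuse type for the weak Galerkin method, propose them as a
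guide for mesh generation, and note that their analysis extends to higher dimensions.
Recent refinements of such conditions are found in \cite{Ali,Maros}.

These results describe meshes that give the DMP, but not how many unknowns such meshes need.
The negative results above concern fixed grids or stencils, as do the classical order barriers for positive
schemes \cite{Godunov,HV}. They also rest on the truncation error, which need not reflect the true error on
irregular meshes \cite{Kreiss}. To our knowledge it has been unknown whether a suitably adapted mesh can
always give both an $M$-matrix and the standard second-order error $N^{-2/d}$, uniformly in the anisotropy.

The purpose of this paper is to settle this question for symmetric schemes. The answer is decided by the
Frobenius integrability condition. Suppose that the Lie brackets of vector fields tangent to $H$ generate $m$
new directions. We prove that a symmetric $M$-matrix scheme with $N$ unknowns and accuracy $\eps$
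(Definition~\ref{def:acc}), on any mesh and with any stencil, satisfies
\begin{equation}\label{eq:intro}
\eps+\delta\ \ge\ c\,N^{-2/(d+m)}.
\end{equation}
We construct sparse schemes attaining this rate locally when the enlarged distribution is integrable.
For (\ref{eq:model}) with nonzero helicity, the optimal uniform rate is thus $N^{-1/2}$ instead of $N^{-2/3}$.
Since a line field is always integrable, the obstruction first appears in three dimensions.

The difficulty is that nothing is known about the scheme except its signs and its error. We use discrete
solutions as coordinates for the nodes, an idea familiar from harmonic coordinates in numerical homogenization
\cite{OZ}. The sign condition forces an approximate chain rule in these coordinates, which implies that
the couplings are on average short and almost tangent to $H$. The mass of the nodes is then almost invariant along $H$.
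Commutators turn this invariance into a count of nodes. That last step is a quantitative relative of Allard's
strong constancy lemma \cite{Allard} and of its version in Carnot groups \cite{DMMPR}, and it uses the
anisotropic boxes of sub-Riemannian geometry \cite{NSW}. No result of these papers is needed in the proofs.

The paper is organized as follows. The schemes and their accuracy are defined in \S\ref{sec:schemes}.
Properties of the discrete system are derived in \S\ref{sec:properties}. The barrier is proved in
\S\ref{sec:barrier}, and its sharpness is established in \S\ref{sec:sharp}. Section~\ref{sec:conclusion}
contains the conclusions.

\section{The discrete formulation}\label{sec:schemes}

We begin with the assumptions on the coefficients. Let $\cA_0=(a^0_{kl})\in C^\infty(\overline\Omega)$ be
symmetric and positive semidefinite, of constant rank $r\ge1$, with range $H$. Let $H_2(x)$ be the span at $x$
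of the smooth vector fields tangent to $H$ and of their Lie brackets. Fix a closed ball $B\subset\Omega$ and
an integer $m\ge0$ with
\[
\dim H_2(x)\ge r+m\qquad\text{for } x\in B.
\]
One can find $B$ with $m\ge1$ exactly when $H$ is not integrable. For (\ref{eq:model}) we have $r=2$, and $m=1$
where $n\cdot\operatorname{curl}n\ne0$. The matrix $\cA=(a_{kl})$ is symmetric and positive semidefinite, and
\[
\|\cA-\cA_0\|_{C^1(\overline\Omega)}\le\delta\le1 .
\]
Fix an integer $k_0\ge4$, as large as desired, and write $\|u\|_*=\|u\|_{C^{k_0}}$.
The constants $c$, $C$, and those in ``$\lesssim$'' and $O(\cdot)$, are independent of the scheme, of $\delta$,
and of $\cA$.

Only solutions $u\in C_c^\infty(\Omega)$ enter the lower bound. The treatment of the boundary is therefore
immaterial, and we merge all boundary nodes into one node with index $0$.

\begin{definition}\label{def:scheme}
A \emph{symmetric monotone scheme} with $N\ge1$ unknowns consists of weights $w_{ij}=w_{ji}\ge0$ and nonnegative
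measures $\nu_i$ on $\Omega$, $0\le i,j\le N$, such that the system
\begin{equation}\label{eq:scheme}
\sum_{j=0}^N w_{ij}(u_i-u_j)=\int f\,d\nu_i\quad(1\le i\le N),\qquad u_0=0,
\end{equation}
is nonsingular. The equations are scaled so that $\nu=\sum_i\nu_i$ has total mass $|\Omega|$.
\end{definition}

Thus the matrix is any nonsingular symmetric $M$-matrix with nonnegative row sums. There are two main cases.
\begin{itemize}
\item \emph{Distributed loads}, $\nu=dx$. Here $\nu_i=\psi_i\,dx$ for a nonnegative partition of unity $\psi_i$.
For P1 elements the $\psi_i$ are the hat functions, and for two-point finite volumes they are the indicators of
the cells. The reduced weak Galerkin system of \cite{HW} is also of this kind under the mesh conditions of that
paper. In its notation, $\psi_i=-M_{b,0}(i,K)/M_{0,0}(K,K)$ on an element $K$.
\item \emph{Point loads}. Here $\nu_i$ is a multiple of the Dirac mass at a node $x_i$, as in finite
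differences and methods with nodal quadrature.
\end{itemize}

A \emph{nodal function} is a vector $v=(v_0,\dots,v_N)$ with $v_0=0$. For a pair $(i,j)$ we write
$\Delta v=v_j-v_i$, and we set
\[
E(v,v')=\frac12\sum_{i,j}w_{ij}\,\Delta v\,\Delta v',\qquad E(v)=E(v,\bar v),\qquad
\av{F}=\sum_i\int F(i,x)\,d\nu_i(x).
\]
Inside $\av{\cdot}$, nodal functions are evaluated at $i$ and functions on $\Omega$ at $x$.
For $u\in C_c^\infty(\Omega)$ let $Tu$ be the solution of (\ref{eq:scheme}) with $f=Lu$. Equivalently,
\begin{equation}\label{eq:weak}
E(Tu,v)=\av{v\,Lu}\qquad\text{for all nodal functions }v.
\end{equation}

\begin{definition}\label{def:acc}
The scheme has \emph{accuracy} $\eps>0$ if, for all real $u,v\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:acc}
\av{|Tu-u|^2}\le\eps\|u\|_*^2,\qquad |\av{(Tu-u)\,Lv}|\le\eps\|u\|_*\|v\|_* .
\end{equation}
\end{definition}

\begin{remark}\label{rem:acc}
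This is a weak requirement: an $L^2$ error of size $\sqrt\eps$, and an error of size $\eps$ in the energy.
The standard methods have $\eps\simeq h^2$. For point loads, a maximum nodal error at most $e\|u\|_*$ with $e\le1$
gives accuracy $Ce$. Lower bounds for $\eps$ are therefore lower bounds for the nodal error.
For finite elements, $\eps$ corresponds to the square of the energy norm error; see \S\ref{sec:fem}.
\end{remark}

\section{Discrete coordinates and properties of the discrete system}\label{sec:properties}

In this section the scheme has accuracy $\eps$ with $\delta^2\le\eps\le1$, and $\sigma=(\eps+\delta)^{1/2}$.

We work near a point of $B$. Let $B_a=\{|x|<a\}$. After a rigid motion and a dilation, which affect only
constants, the point is the origin, $\overline B_5\subset\Omega$, and $H$ is spanned on $\overline B_5$ by
\[
X_l=\partial_l+\sum_{\alpha>r}b_{l\alpha}\,\partial_\alpha,\qquad 1\le l\le r .
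\]
The block $(a^0_{kl})_{k,l\le r}$ is then invertible there. We call an index $\alpha$ \emph{twisted} if
$r<\alpha\le r+m$ and \emph{passive} if $\alpha>r+m$. The brackets $[X_k,X_l]$ have no components along
$\partial_1,\dots,\partial_r$. We may therefore choose the axes and the dilation so that, on $\overline B_5$,
\begin{equation}\label{eq:bracket}
\partial_\alpha=\sum_{k,l\le r}c_\alpha^{kl}\,[X_k,X_l]+\sum_{\alpha'\text{ passive}}c_\alpha^{\alpha'}\partial_{\alpha'}
\qquad\text{for twisted }\alpha,
\end{equation}
with smooth coefficients. All these coefficients are extended to $\R^d$ as smooth compactly supported functions.
The forms
\[
\theta^\alpha_p(v)=v_\alpha-\sum_{l\le r}b_{l\alpha}(p)v_l,\qquad \theta_p=(\theta_p^\alpha)_{\alpha>r},
\]
vanish on $H(p)$ for $p\in B_5$.

Choose $\zeta\in C_c^\infty(B_5)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_4$. Define
\[
\Phi=(\zeta,\zeta x):\Omega\to\R^{d+1},\qquad y=(y^0,z)=T\Phi,\qquad \eta=y-\Phi .
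\]
The point $z_i\in\R^d$ will serve as the position of node $i$, and $y^0$ is used to localize.
By (\ref{eq:acc}),
\begin{equation}\label{eq:eta}
\av{|\eta|^2}\lesssim\eps .
\end{equation}
Let $D=[\frac34,\frac54]\times\overline B_1$ and $G=\{i: y_i\in D\}$. Fix
$\Lambda\in C_c^\infty((\frac12,\frac32)\times B_2)$ with $\Lambda=1$ near $D$. Note that
\begin{equation}\label{eq:flat}
\Phi(x)\in(\tfrac12,\tfrac32)\times B_2\quad\Longrightarrow\quad x\in B_4,\ \text{ where }\Phi(x)=(1,x).
\end{equation}
Finally, put $Q(v)=\min(|v|^4,|v|^2)$.

\begin{lemma}\label{lem:cons}
For real $v\in C_c^\infty(B_5)$, the numbers $E(Tv)$, $\av{vLv}$, and $\av{\cA\nabla v\cdot\nabla v}$ differ
by $O(\eps\|v\|_*^2)$.
\end{lemma}

\begin{proof}
For the first two this follows from (\ref{eq:weak}) and (\ref{eq:acc}).
Take $\zeta_1\in C_c^\infty(\Omega)$ equal to $1$ near $\overline B_5$. Symmetry gives
$\av{T\zeta_1\,L(v^2)}=\av{T(v^2)\,L\zeta_1}$. Since $v^2L\zeta_1=0$, applying (\ref{eq:acc}) to both sides yields
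$\av{L(v^2)}=O(\eps\|v\|_*^2)$. It remains to note that $L(v^2)=2vLv-2\cA\nabla v\cdot\nabla v$.
\end{proof}

The next lemma is the approximate chain rule. It measures the defect in the contraction property
of Dirichlet forms \cite{FOT}.

\begin{lemma}\label{lem:chain}
We have
\begin{equation}\label{eq:moments}
\sum_{i,j}w_{ij}|\Delta y|^2\lesssim1,\qquad \sum_{i,j}w_{ij}\,Q(\Delta y)\lesssim\eps .
\end{equation}
Moreover, for every $U\in C_c^\infty(\R^{d+1})$ with $U(0)=0$,
\begin{equation}\label{eq:chain}
E\big(U(y)-T(U\circ\Phi)\big)\le C_U\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:cons}. Let $v\in C_c^\infty(B_5)$ be real, and put
\[
t=Tv,\quad g=e^{\mathrm iv}-1,\quad \Gamma=\cA\nabla v\cdot\nabla v,\quad
R=\frac12\sum_{i,j}w_{ij}\big((\Delta t)^2-|e^{\mathrm i\Delta t}-1|^2\big).
\]
Since $w_{ij}\ge0$ and $s^2-2+2\cos s\ge cQ(s)$, we have $R\ge c\sum w_{ij}Q(\Delta t)$.
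Expanding the square and using (\ref{eq:weak}) gives
\begin{equation}\label{eq:expand}
E(e^{\mathrm it}-1-Tg)+R=E(t)-2\operatorname{Re}\av{(e^{-\mathrm it}-1)Lg}+\operatorname{Re}\av{\overline{Tg}\,Lg}.
\end{equation}
We write $\approx$ for equality up to $\eps$ times a fixed polynomial in $\|v\|_*$.
From $Lg=e^{\mathrm iv}(\Gamma+\mathrm iLv)$ we get
\[
\operatorname{Re}\av{e^{-\mathrm it}Lg}=\av{\Gamma\cos(t-v)+Lv\,\sin(t-v)}\approx\av{\Gamma}+\av{(t-v)Lv}\approx\av{\Gamma},
\]
using the two parts of (\ref{eq:acc}) in turn. The second part also gives
\[
\operatorname{Re}\av{\overline{Tg}\,Lg}\approx\operatorname{Re}\av{\bar g\,Lg}=\av{\Gamma}-\operatorname{Re}\av{Lg}.
\]
By Lemma~\ref{lem:cons}, $E(t)\approx\av{\Gamma}$. The argument of that lemma, applied to $\operatorname{Re}g$
in place of $v^2$, gives $\operatorname{Re}\av{Lg}\approx0$. Hence the right-hand side of (\ref{eq:expand}) is
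$\approx0$. Both terms on the left are nonnegative, so each is $\approx0$.

Taking for $v$ the components of $\Phi$ proves (\ref{eq:moments}). For (\ref{eq:chain}), write
\[
U(Y)=\int\widehat U(\xi)\,(e^{\mathrm i\xi\cdot Y}-1)\,d\xi
\]
with $\widehat U$ rapidly decreasing. Apply the estimate to $v=\xi\cdot\Phi$, for which $t=\xi\cdot y$.
The linearity of $T$ and Minkowski's inequality for $E^{1/2}$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:vertical}
The couplings are almost tangent to $H$:
\[
\sum_{i\in G}\sum_j w_{ij}\,|\theta_{z_i}(\Delta z)|^2\lesssim\sigma^2 .
\]
\end{lemma}

\begin{proof}
Fix $\alpha>r$ and let $\vartheta=\sum_{k=0}^d\vartheta_k\,dY^k$ be the one-form
$\Lambda(Y)\,\theta^\alpha_{Y'}(dY')$ on $\R^{d+1}$, where $Y=(Y^0,Y')$.
Its pull-back $\tilde\theta=\sum_k\vartheta_k(\Phi)\nabla\Phi^k$ satisfies $\cA_0\tilde\theta=0$ by (\ref{eq:flat}). Hence
\begin{equation}\label{eq:Atheta}
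\|\cA\tilde\theta\|_{C^1}\lesssim\delta .
\end{equation}

There are finitely many fixed real $U_a\in C_c^\infty(\R^{d+1})$ with $U_a(0)=0$, and signs, such that
\begin{equation}\label{eq:squares}
\vartheta\otimes\vartheta=\sum_a\pm\,dU_a\otimes dU_a .
\end{equation}
To see this, use the identity $2F\,dP\,dP'=d(FP)\,dP'+d(FP')\,dP-dF\,d(PP')$ for symmetric products.
Take $F=\vartheta_k\vartheta_l$, let $P,P'$ be cut-off versions of $Y^k,Y^l$, and polarize.

Let $\bar y=(y_i+y_j)/2$. Taylor expansion about $\bar y$ gives
$(\Delta U_a(y))^2=(DU_a(\bar y)\Delta y)^2+O(Q(\Delta y))$. By (\ref{eq:moments}) and (\ref{eq:squares}),
\[
\frac12\sum_{i,j}w_{ij}\,(\vartheta(\bar y)\Delta y)^2=\sum_a\pm E(U_a(y))+O(\eps).
\]
Put $u_a=U_a\circ\Phi$. By (\ref{eq:chain}), (\ref{eq:weak}), (\ref{eq:eta}), and Lemma~\ref{lem:cons},
\begin{align*}
E(U_a(y))&=2\av{U_a(y)Lu_a}-E(Tu_a)+O(\eps)\\
&=\av{\cA\nabla u_a\cdot\nabla u_a}+2\sum_k\av{\eta^k\,(\partial_kU_a)(\Phi)\,Lu_a}+O(\eps).
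\end{align*}
The product rule, together with (\ref{eq:squares}) and its derivative in $Y^k$, gives
\begin{align*}
\sum_a\pm\,\cA\nabla u_a\cdot\nabla u_a&=\cA\tilde\theta\cdot\tilde\theta,\\
\sum_a\pm\,(\partial_kU_a)(\Phi)\,Lu_a&=-\nabla\cdot\big(\vartheta_k(\Phi)\,\cA\tilde\theta\big)
+\sum_l(\partial_k\vartheta_l)(\Phi)\,\nabla\Phi^l\cdot\cA\tilde\theta .
\end{align*}
Both are $O(\delta)$ by (\ref{eq:Atheta}). Thus $\sum w_{ij}(\vartheta(\bar y)\Delta y)^2\lesssim\eps+\delta$.
Finally, $|(\vartheta(\bar y)-\vartheta(y_i))\Delta y|^2\lesssim Q(\Delta y)$, and
$\vartheta(y_i)\Delta y=\theta^\alpha_{z_i}(\Delta z)$ for $i\in G$.
\end{proof}

\begin{lemma}\label{lem:weakcons}
For every real nodal function $v$ supported in $G$ and $1\le k,l\le d$,
\[
\Big|\frac12\sum_{i,j}v_i\,w_{ij}\,\Delta z^k\Delta z^l-\av{v\,a^0_{kl}(z)}\Big|
\lesssim\sqrt\eps\,\big(\max|v|+E(v)^{1/2}\big).
\]
\end{lemma}

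\begin{proof}
We start from the algebraic identity
\[
\sum_{i,j}v_iw_{ij}\Delta z^k\Delta z^l=E(vz^k,z^l)+E(vz^l,z^k)-E(v,z^kz^l).
\]
Let $U=\Lambda Y^kY^l$ and $u=U\circ\Phi$. For $i\in G$, the function $z^kz^l-U(y)$ vanishes at $i$ and is
$O(Q(\Delta y))$ at $j$. By Lemma~\ref{lem:chain} and (\ref{eq:weak}), the right-hand side therefore equals
\[
\av{v\,(z^kL\Phi^l+z^lL\Phi^k-Lu)}+O\big(\eps\max|v|+\sqrt\eps\,E(v)^{1/2}\big).
\]
For $i\in G$ the expression in parentheses is $2a_{kl}(z_i)+O(|\eta|)$. Indeed, it is bounded. If $|\eta|$ is
small, then by (\ref{eq:flat}) we have $\Phi=(1,x)$ and $u=x_kx_l$ near $x$, and
$x_kLx_l+x_lLx_k-L(x_kx_l)=2a_{kl}$. The result follows from (\ref{eq:eta}) and
$|a_{kl}-a^0_{kl}|\le\delta\le\sqrt\eps$.
\end{proof}

We now place the mass of the nodes at their discrete positions. Fix $\rho\in C_c^\infty(\frac34,\frac54)$ with
$0\le\rho\le1$ and $\rho=1$ on $[\frac78,\frac98]$. Let $\mu$ be the measure on $\R^d$ given by
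\[
\int g\,d\mu=\av{\hat g},\qquad\text{where }\ \hat g_i=\rho(y_i^0)\,g(z_i).
\]
It has at most $N$ atoms and bounded mass. By (\ref{eq:eta}), (\ref{eq:flat}), and Chebyshev's inequality,
\begin{equation}\label{eq:mu}
\mu(B_{1/2})\ge\nu(B_{1/4})-C\eps,\qquad
\Big|\int g\,d\mu-\int g\,d\nu\Big|\lesssim\sqrt\eps\,\|g\|_{C^1}\quad\text{for } g\in C_c^1(B_1).
\end{equation}

For $0<s\le1$ and $s^2\le\tau\le2s$, introduce the norms
\[
|v|_p=\frac{|v|}{s}+\frac{|\theta_p(v)|}{\tau}.
\]
The unit ball has width $s$ along $H(p)$ and thickness of order $\tau$. Since $\tau\ge s^2$,
\begin{equation}\label{eq:slow}
|p-q|\lesssim s\quad\Longrightarrow\quad|v|_q\lesssim|v|_p .
\end{equation}
Let $[\varphi]$ be the least number such that $|\varphi|\le[\varphi]$, $|D\varphi(p)v|\le[\varphi]\,|v|_p$, and
$|D^2\varphi(p)(v,v')|\le[\varphi]\,|v|_p|v'|_p$ for all $p,v,v'$.
Multiplication by a fixed function in $C_c^\infty$ increases $[\varphi]$ by at most a constant factor.

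\begin{lemma}\label{lem:invariant}
If $s\ge\sqrt\eps$, $\varphi\in C_c^\infty(B_1)$, and $[\varphi]\le1$, then
\[
\Big|\int X_l\varphi\,d\mu\Big|\lesssim\cR:=1+\frac{\sqrt\eps}{s^2}+\frac\sigma\tau,\qquad1\le l\le r.
\]
\end{lemma}

\begin{proof}
Fix $k\le r$ and write $\rho_i=\rho(y^0_i)$. By (\ref{eq:weak}),
\begin{equation}\label{eq:first}
\frac12\sum_{i,j}w_{ij}\,\Delta z^k\,\Delta\hat\varphi=\av{\hat\varphi\,L\Phi^k}=O(1).
\end{equation}
Let $R_{ij}=\Delta\hat\varphi-\rho_iD\varphi(z_i)\Delta z$. It vanishes unless $i$ or $j$ belongs to $G$.
Let $p$ be the position of an endpoint belonging to $G$, and put $a=|\Delta z|_p$. We have
\[
R_{ij}=(\rho_j-\rho_i)\varphi(z_j)+\rho_i\big(\varphi(z_j)-\varphi(z_i)-D\varphi(z_i)\Delta z\big).
\]
We take $p=z_i$ when $i\in G$; otherwise $\rho_iD\varphi(z_i)=0$. If $a\le1$, the second term is $O(a^2)$ by
Taylor's formula and (\ref{eq:slow}). If $a>1$, it is $O(a)$ directly. Therefore
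\[
|R_{ij}|\lesssim|\Delta y|+\min(a^2,a)\lesssim|\Delta y|+\frac{Q(\Delta y)^{1/2}}{s^2}+\frac{|\theta_p(\Delta z)|}{\tau}.
\]
The Cauchy--Schwarz inequality, (\ref{eq:moments}), and Lemma~\ref{lem:vertical} give
$\sum w_{ij}|\Delta z^k||R_{ij}|\lesssim\cR$.

Next, split
\[
D\varphi(p)v=\sum_{l\le r}(X_l\varphi)(p)\,v_l+\sum_{\alpha>r}\partial_\alpha\varphi(p)\,\theta_p^\alpha(v).
\]
Since $|\partial_\alpha\varphi|\lesssim1/\tau$, the second sum contributes $O(\sigma/\tau)$ to (\ref{eq:first}).
With $g_l=X_l\varphi$ we obtain
\begin{equation}\label{eq:second}
\Big|\sum_{l\le r}\sum_{i,j}(\hat g_l)_i\,w_{ij}\,\Delta z^k\Delta z^l\Big|\lesssim\cR .
\end{equation}
We have $|sg_l|\lesssim1$ and $|sDg_l(p)v|\lesssim|v|_p+s|v|/\tau\lesssim|v|_p$.
By (\ref{eq:slow}), $|s\Delta\hat g_l|\lesssim|\Delta y|+|\Delta z|_{z_i}$ for $i\in G$. Hence
\[
\sqrt\eps\,\big(\max|\hat g_l|+E(\hat g_l)^{1/2}\big)\lesssim\frac{\sqrt\eps}{s}\Big(\frac1s+\frac\sigma\tau\Big)\le\cR .
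\]
Lemma~\ref{lem:weakcons} now turns (\ref{eq:second}) into
$|\int\sum_{l\le r}a^0_{kl}X_l\varphi\,d\mu|\lesssim\cR$.
Let $(a^{kl})$ be the inverse of $(a^0_{kl})_{k,l\le r}$. Apply the last estimate to $a^{l'k}\varphi$ and sum
over $k$. The terms in which a derivative falls on $a^{l'k}$ are $O(1)$, and the others add up to
$\int X_{l'}\varphi\,d\mu$.
\end{proof}

\section{The order barrier}\label{sec:barrier}

To count the atoms of $\mu$ we smooth a set over boxes of increasing size. Given $0<\lambda^2\le t\le1$, put
\[
\tau=s^2+\lambda^2,\qquad
\ell_\alpha=\begin{cases}\tau,&\alpha\text{ twisted},\\ s^2+t,&\alpha\text{ passive},\end{cases}
\qquad V(s)=s^r\prod_{\alpha>r}\ell_\alpha .
\]
We consider only values $s\le1$ for which $\tau$ and all $\ell_\alpha$ are at most $2s$. Define $\xi=\xi(p,q)$ by
\[
\xi_l=\frac{p_l-q_l}{s}\quad(l\le r),\qquad \xi_\alpha=\frac{\theta_q^\alpha(p-q)}{\ell_\alpha}\quad(\alpha>r).
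\]
Then $|p-q|\lesssim s|\xi|$. The same holds if $\theta_q$ is replaced by $\theta_p$, and this replacement changes
$\xi$ by $O(|p-q|^2/s^2)$. After the replacement, $q\mapsto\xi$ is affine with Jacobian $1/V$. Hence, for fixed $p$,
\begin{equation}\label{eq:volume}
V\lesssim|\{q:|\xi|\le1\}|\le|\{q:|\xi|\le2\}|\lesssim V .
\end{equation}
Fix $\gamma\in C_c^\infty(B_2)$ with $0\le\gamma\le1$ and $\gamma=1$ on $B_1$. For a measurable set $Z$ let
\[
J_s(p)=\frac1{V(s)}\int_Z\gamma(\xi(p,q))\,dq .
\]

\begin{lemma}\label{lem:smooth}
We have $[J_s]\lesssim1$, and there are smooth functions $\varphi_l$ with $[\varphi_l]\lesssim1$ such that
\[
s\,\partial_sJ_s=\sum_{l\le r}sX_l\varphi_l+O\big(s+s^2/t\big)\qquad\text{on }B_1 .
\]
The constants do not depend on $Z$, $s$, $\lambda$, or $t$.
\end{lemma}

\begin{proof}
Call $g(p,q)$ a \emph{profile} if, as a function of $\xi$ for fixed $q$, it is supported in $|\xi|\le2$ and has
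derivatives of every order bounded independently of $q,s,\lambda,t$. Below, $X_l$ and $\partial_\alpha$ act on $p$.
Since $\ell_\alpha\ge\tau$, (\ref{eq:slow}) and (\ref{eq:volume}) show that $[V^{-1}\int_Zg\,dq]\lesssim1$ for every
profile. It is thus enough to write $V\,s\partial_s(\gamma(\xi)/V)$ as a finite sum of terms $sX_lg$, $sg$,
and $(s^2/t)g$ with profiles $g$. We call such sums \emph{admissible}.

In the variables $\xi$,
\begin{equation}\label{eq:fields}
\partial_{\xi_\alpha}=\ell_\alpha\partial_\alpha,\qquad
\partial_{\xi_l}=sX_l-\sum_\alpha\tilde b_{l\alpha}\,s^2\partial_\alpha,\qquad
\tilde b_{l\alpha}=\frac{b_{l\alpha}(p)-b_{l\alpha}(q)}{s}.
\end{equation}
The vector $(p-q)/s$ is a bounded linear function of $\xi$. Therefore profiles are preserved under multiplication
by $\tilde b_{l\alpha}$ and by fixed smooth functions of $p$, and under $s^2\partial_\alpha$ and $sX_l$.

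We claim that $s^2\partial_\alpha g$ is admissible for every profile $g$. For passive $\alpha$ this follows from
$\ell_\alpha\ge t$. For twisted $\alpha$ it follows from (\ref{eq:bracket}) and
\[
s^2c\,[X_k,X_l]g=sX_k(c\,sX_lg)-sX_l(c\,sX_kg)+s\big((X_lc)\,sX_kg-(X_kc)\,sX_lg\big).
\]
Since $\tilde b_{l\alpha}s^2\partial_\alpha g=s^2\partial_\alpha(\tilde b_{l\alpha}g)-s(\partial_\alpha b_{l\alpha})g$,
(\ref{eq:fields}) shows that $\partial_{\xi_l}g$ is admissible too. The lemma now follows from
\[
V\,s\partial_s\big(\gamma(\xi)/V\big)=-\sum_{l\le r}\partial_{\xi_l}(\xi_l\gamma)-2\sum_{\alpha>r}s^2\partial_\alpha(\xi_\alpha\gamma).
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let a symmetric monotone scheme with $N$ unknowns have accuracy $\eps$. Assume that either
\begin{itemize}
\item[(a)] $m=d-r$ and $\nu(B)\ge c_0>0$; or
\item[(b)] $\nu=dx$.
\end{itemize}
If $\delta^2\le\eps\le1$, then
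\begin{equation}\label{eq:main}
N\ \ge\ c\,\eps^{-(d-m)/2}\,(\eps+\delta)^{-m}.
\end{equation}
For every $\eps$, inequality (\ref{eq:intro}) holds. The constants depend only on $\Omega$, $\cA_0$, $B$, $k_0$,
and $c_0$.
\end{theorem}

\begin{proof}
Cover $B$ by finitely many of the balls $B_{1/4}$ of \S\ref{sec:properties}, and work in one with
$\nu(B_{1/4})\ge c$. Let $M\ge2$ be a constant to be fixed below. Since $N\ge1$, we may assume that $\eps$ is small
in terms of $M$. Set
\[
s_0=M^3\sqrt\eps,\qquad \lambda=M\sigma,\qquad
t=\begin{cases}1&\text{in case (a)},\\ s_0&\text{in case (b)},\end{cases}\qquad s_1=\frac{\sqrt t}{M}.
\]
Then $s_0<s_1\le1/M$ and $\lambda^2\le2M^2\sqrt\eps\le s_0\le t$. In case (a) there are no passive indices.
Hence Lemmas~\ref{lem:invariant} and \ref{lem:smooth} apply for $s_0\le s\le s_1$, with constants independent of $M$.

Let $Z$ be the union, over the atoms $p$ of $\mu$, of the sets $\{q:|\xi(p,q)|\le1\}$ formed with $s=s_0$.
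By (\ref{eq:volume}), $|Z|\lesssim NV(s_0)$, and $J_{s_0}\ge c$ at every atom.
Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put
\[
F(s)=\int\chi J_s\,d\mu .
\]
By (\ref{eq:mu}), $F(s_0)\ge c$.
Since $\chi\,sX_l\varphi_l=sX_l(\chi\varphi_l)+O(s)$, the two lemmas give
\[
|F'(s)|\lesssim1+\frac{\sqrt\eps}{s^2}+\frac{\sigma}{s^2+\lambda^2}+\frac st .
\]
Integrating, we find
\[
|F(s_1)-F(s_0)|\lesssim s_1+\frac{\sqrt\eps}{s_0}+\frac\sigma\lambda+\frac{s_1^2}{t}\lesssim\frac1M .
\]

In case (a), $F(s_1)\lesssim|Z|/V(s_1)\le M^{2d}|Z|$.
In case (b), $\|\chi J_{s_1}\|_{C^1}\lesssim s_1^{-2}$. Also $\int J_{s_1}\,dp\lesssim|Z|$, because $p\mapsto\xi$ is
affine with Jacobian $1/V$. Thus (\ref{eq:mu}) gives
\[
F(s_1)\lesssim|Z|+\frac{\sqrt\eps}{s_1^2}=|Z|+\frac1M .
\]
In both cases $1\lesssim M^{2d}|Z|+1/M$. Fixing $M$ large, we conclude that
\[
1\lesssim|Z|\lesssim NV(s_0)\lesssim N\,\eps^{r/2}\,(\eps+\delta)^m\,\eps^{(d-r-m)/2}.
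\]
This is (\ref{eq:main}). Inequality (\ref{eq:intro}) is trivial for $\eps>1$. Otherwise it follows by applying
(\ref{eq:main}) with $\max(\eps,\delta)$ in place of $\eps$.
\end{proof}

\begin{remark}
No consistency, locality, sparsity, or mesh regularity has been assumed. The scheme may be chosen with full
knowledge of $\cA$. For $r=d$ and $\delta=0$, case (a) shows that the nodal error of a symmetric monotone
scheme with point loads is at least $cN^{-2/d}$ on any set of nodes.
\end{remark}

\subsection{The case of three dimensions}

For $d=3$, $r=2$, and $m=1$, case (a) applies, so both distributed and point loads are covered.

\begin{corollary}\label{cor:3d}
Let $\cA$ be given by (\ref{eq:model}) with $n$ smooth and $n\cdot\operatorname{curl}n\ne0$ on $B$.
There is $c>0$ such that, for $\delta\le cN^{-1/3}$, the accuracy of every symmetric monotone scheme with
$\nu(B)\ge c_0$ satisfies
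\[
\eps\ \ge\ c\,\min\big(N^{-1/2},\,(\delta N)^{-1}\big).
\]
\end{corollary}

\begin{proof}
We may assume $\eps\le1$. With $\eps'=\max(\eps,\delta^2)$, (\ref{eq:main}) reads $\eps'(\eps'+\delta)\gtrsim1/N$.
If $\eps'=\delta^2$, then $\delta^3\gtrsim1/N$, which is excluded for small $c$. Hence $\eps'=\eps$.
\end{proof}

Thus second order is lost as soon as the anisotropy ratio is much larger than $N^{1/3}$, the number of
unknowns per direction.

\subsection{The case of finite element meshes}\label{sec:fem}

Let $\Omega$ be a polytope, let $\cA$ be positive definite, and assume that $a^0_{11}>0$ on $\overline\Omega$.
For suitable constants $C_1,C_2$, the function $W=C_1-e^{C_2x_1}$ then satisfies
\begin{equation}\label{eq:W}
W\ge0,\qquad LW\ge1\qquad\text{on }\overline\Omega
\end{equation}
for all $\delta\le\delta_0$, with a fixed $\delta_0>0$. We assume $\delta\le\delta_0$ in this subsection.
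Write $\|v\|_\cA^2=(\cA\nabla v,\nabla v)$. From $\int v^2\le\int v^2LW=2\int v\,\cA\nabla W\cdot\nabla v$
we get the uniform Poincar\'e inequality $\|v\|_{L^2}\lesssim\|v\|_\cA$ on $H^1_0(\Omega)$.

Consider any simplicial mesh with $N\ge1$ interior vertices and hat functions $\phi_i$. Let $u_h$ be the P1
Galerkin solution, and set
\[
\bar h^2=\frac1{|\Omega|}\sum_K|K|\,h_K^2,\qquad
e_h=\sup_{u\in C_c^\infty(\Omega)}\frac{\|u-u_h\|_\cA}{\|u\|_*},
\]
where $h_K$ is the diameter of $K$. On quasi-uniform meshes, with no sign condition, C\'ea's lemma gives
$\bar h+e_h\lesssim N^{-1/d}$ uniformly in $\delta$.

\begin{theorem}\label{thm:fem}
If $(\cA\nabla\phi_i,\nabla\phi_j)\le0$ for every interior vertex $i$ and every $j\ne i$, then
\[
\bar h+e_h+\sqrt\delta\ \ge\ c\,N^{-1/(d+m)} .
\]
If the mesh satisfies the anisotropic nonobtuse angle condition, that is,
$\int_K\cA\nabla\phi_i\cdot\nabla\phi_j\le0$ for all $K$ and $i\ne j$, and if $\delta\le\bar h\le1$, then
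\begin{equation}\label{eq:count}
N\ \ge\ c\,\bar h^{-(d-m)}\,(\bar h^2+\delta)^{-m}.
\end{equation}
\end{theorem}

\begin{proof}
The method is a symmetric monotone scheme with $\nu=dx$. Let $\|u\|_*=\|v\|_*=1$. Galerkin orthogonality gives
\[
|\av{(Tu-u)Lv}|=|(\cA\nabla(u-u_h),\nabla(v-v_h))|\le e_h^2 .
\]
Fix $x_K\in K$. The inequality $|K|\max_K|\ell|^2\lesssim\|\ell\|^2_{L^2(K)}$ for linear functions $\ell$ is affine
invariant. Applying it to $u_h-u(x_K)$ gives
\[
\av{|Tu-u|^2}\lesssim\|u-u_h\|^2_{L^2}+\bar h^2\lesssim e_h^2+\bar h^2 .
\]
The scheme thus has accuracy $C(\bar h^2+e_h^2)$, and the first claim follows from (\ref{eq:intro}).

Under the angle condition, $w^K_{ij}=-\int_K\cA\nabla\phi_i\cdot\nabla\phi_j\ge0$, and
$\int_K\cA\nabla\ell\cdot\nabla\ell=\sum_{i<j}w^K_{ij}(\Delta\ell)^2$ for linear $\ell$.
Let $I_hu$ be the nodal interpolant and take $\ell=I_hu-\nabla u(x_K)\cdot x$. Then $|\Delta\ell|\lesssim h_K|\Delta x|$, so
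\[
\int_K\cA\nabla\ell\cdot\nabla\ell\lesssim h_K^2\sum_{i<j}w^K_{ij}|\Delta x|^2=h_K^2\int_K\operatorname{tr}\cA .
\]
Hence $\|u-I_hu\|_\cA\lesssim\bar h$ and $e_h\lesssim\bar h$. The accuracy is $C\bar h^2$, and (\ref{eq:count})
follows from (\ref{eq:main}).
\end{proof}

\begin{remark}
The angle condition is that of Li and Huang \cite{LH}. It is also contained in the higher-dimensional form of the
weak Galerkin conditions in \cite[\S\S4.1--4.2]{HW}. For (\ref{eq:model}) with nonzero helicity,
(\ref{eq:count}) reads $N\ge c\min(\bar h^{-4},\,\bar h^{-2}/\delta)$, whereas an unconstrained mesh needs only
$O(\bar h^{-3})$ vertices.
\end{remark}

\section{Sharpness of the barrier}\label{sec:sharp}

In this section we construct schemes that attain (\ref{eq:intro}). They use a grid with spacing $h^2$ in the
twisted directions, as Achdou and Tchou \cite{AT} do on the Heisenberg group.
Write $x=(x',x'',x''')\in\R^r\times\R^m\times\R^{d-r-m}$ and assume that
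\begin{equation}\label{eq:form}
\cA=\sum_{k,l\le r}a^0_{kl}X_kX_l^T+\delta\cA_1,\qquad X_l=\partial_l+b_l(x)\cdot\nabla'',\qquad0\le\delta\le1 .
\end{equation}
Here all coefficients are smooth on $\R^d$ and bounded with all their derivatives, and
$(a^0_{kl})_{k,l\le r}$ and $\cA_1$ are uniformly positive definite.

\begin{theorem}\label{thm:upper}
Let $\cA$ have the form (\ref{eq:form}), and let $1/h$ be a large integer. There is a symmetric monotone scheme
for (\ref{eq:pde}) with point loads, $N\lesssim h^{-(d+m)}$ unknowns, and a bounded number of entries per row, such that
\[
\max_i|u_i-u(x_i)|\lesssim h^2\|u\|_{C^4(\R^d)}
\]
uniformly in $\delta$. With loads integrated over cells, the scheme has $\nu=dx$ and accuracy $Ch^2$.
\end{theorem}

\begin{proof}
\emph{The weights.} Following Motzkin and Wasow \cite{MW}, write
\[
(a^0_{kl})_{k,l\le r}=\sum_ec_e\,ee^T,\qquad \cA_1=\sum_{\tilde e}\tilde c_{\tilde e}\,\tilde e\tilde e^T,
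\]
with finitely many $e\in\Z^r$ and $\tilde e\in\Z^d$, and smooth nonnegative coefficients.
This is possible because a positive definite matrix is interior to a cone generated by finitely many such
rank-one matrices. Near it the coefficients can be taken as positive affine functions of the matrix, and a
partition of unity joins these choices. Put $X_e=\sum e_lX_l$ and $b_e=\sum e_lb_l$.
The first term of (\ref{eq:form}) is then $\sum c_eX_eX_e^T$.

Let $\beta\in C_c^\infty(\R^m)$ be the tensor-product cubic B-spline convolved with an even nonnegative mollifier
($\beta=1$ if $m=0$). It is even and nonnegative and has integral one. It satisfies the Strang--Fix conditions:
$\widehat\beta$ and its derivatives up to order three vanish on $2\pi\Z^m\setminus\{0\}$.

For points $x,y$ of the grid $h\Z^r\times h^2\Z^m\times h\Z^{d-r-m}$, let $p=(x+y)/2$.
The weight $w_{xy}$ is the sum of the following contributions, with $t=\pm h$:
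\begin{align*}
&h^{d+m-2}\,c_e(p)\,\beta\Big(\frac{y''-x''-t\,b_e(p)}{h^2}\Big)&&\text{if } y'-x'=te\text{ and }y'''=x''',\\
&h^{d+m-2}\,\delta\,\tilde c_{\tilde e}(p)&&\text{if } y-x=t\tilde e .
\end{align*}
These weights are nonnegative and symmetric, and they vanish unless $|y-x|\lesssim h$.

\emph{Consistency.} We claim that
\begin{equation}\label{eq:consistent}
\sum_yw_{xy}\big(u(x)-u(y)\big)=h^{d+m}\big(Lu(x)+O(h^2\|u\|_{C^4})\big).
\end{equation}
The contributions of the second kind are standard three-point differences. For the first kind, fix $e$ and $x$, and write
$y=x+tX_e(x)+t^2(0,v,0)$. For $t=\pm h$, the vector $v$ runs over a translate of $\Z^m$. Apart from the factor
$h^{d+m-2}$, the summand is
\[
P(t,v)=c_e(p)\,\big(u(x)-u(y)\big)\,\beta(\varsigma),\qquad \varsigma=v+\frac{b_e(x)-b_e(p)}{t}.
\]
For small $t$ it is supported in a fixed bounded set of $v$, which proves the sparsity.

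The quantities $p$, $y$, and $\varsigma-v$ are smooth functions of $(t,tv)$. Hence the Taylor coefficients of $P$ in
$t$, up to order three, are sums of translated derivatives of $\beta$ multiplied by polynomials in $v$ of degree at
most three. By Poisson summation, their sums over a translate of $\Z^m$ equal their integrals. Thus
$\sum_vP=\int P\,dv+O(t^4)$.

In the integral we change variables from $v$ to $\varsigma$. We have
\begin{gather*}
v=\varsigma+\tfrac12X_eb_e+O(t),\qquad dv=\big(1+\tfrac t2\nabla\cdot X_e+O(t^2)\big)\,d\varsigma,\qquad
c_e(p)=c_e+\tfrac t2X_ec_e+O(t^2),\\
u(y)-u(x)=tX_eu+t^2\big(\tfrac12X_e^2u+\varsigma\cdot\nabla''u\big)+O(t^3),
\end{gather*}
with coefficients evaluated at $x$. Since $\beta$ is even, the coefficient of $t^2$ in $\int P\,dv$ is
$-\frac12\nabla\cdot(c_e(X_eu)X_e)$. The odd powers cancel when $t=h$ and $t=-h$ are added.
This proves (\ref{eq:consistent}).

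\emph{The boundary and the error.} The unknowns are the grid points in $\Omega$, with loads $h^{d+m}f(x)$.
We use the symmetric boundary treatment of \cite{Gibou}. A coupling from $x\in\Omega$ to $y\notin\Omega$ is cut at
a point $y^*=x+\varrho(y-x)\in\partial\Omega$, $0<\varrho\le1$. Its term is replaced by
$(w_{xy}/\varrho)(u_x-g(y^*))$. For the exact solution this changes the term by $O(h^2w_{xy}/\varrho)$.

Let $S$ be the resulting matrix and $d_x$ the sum of the weights $w_{xy}/\varrho$ at $x$, so that $(S\mathbf 1)_x=d_x$.
The residual of $u$ at $x$ is $O(h^2)(h^{d+m}+d_x)\|u\|_{C^4}$. Since $a_{11}\ge a_{11}^0$, there is a
function $W$ satisfying (\ref{eq:W}) for all $\delta\in[0,1]$. For small $h$,
\[
\big(S(W+1)\big)_x\ge\tfrac12\,(h^{d+m}+d_x)>0 .
\]
Hence $S$ is a nonsingular $M$-matrix, and comparison with $Ch^2(W+1)\|u\|_{C^4}$ gives the error bound.

Finally, let $\nu_i$ be Lebesgue measure on the part in $\Omega$ of the grid cell centered at $x_i$, and let $\nu_0$
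carry the rest of $\Omega$. For $u\in C_c^\infty(\Omega)$ with $\|u\|_*=1$, the loads change by $O(h^{d+m+2})$.
The nodal error is therefore still $O(h^2)$. Also $u=O(h^2)$ on the support of $\nu_0$.
The first bound in (\ref{eq:acc}) follows at once. The second follows from the symmetry of the cells
about their centers.
\end{proof}

\begin{corollary}\label{cor:frobenius}
Let $\cA=\cA_0+\delta I$, and consider symmetric monotone schemes with $\nu=dx$ and at most $N$ unknowns.
\begin{itemize}
\item[(i)] Suppose that, near $x_0$, $H_2$ has constant dimension $r+m$ and is integrable. On every sufficiently small
ball centered at $x_0$, the best accuracy that can be reached for all $\delta\in(0,1]$ is of exact order $N^{-2/(d+m)}$.
\item[(ii)] Accuracy $O(N^{-2/d})$ can be reached uniformly in $\delta$ on some ball centered at $x_0$ if and only if
$H$ is integrable near $x_0$.
\end{itemize}
\end{corollary}

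\begin{proof}
The lower bound in (i) is (\ref{eq:intro}) with $\delta$ small. For the upper bound, the Frobenius theorem gives
coordinates $x=\Psi(\tilde x)$ in which $H_2$ is spanned by the first $r+m$ coordinate vectors and $H$ is a graph over
the first $r$. With $J=|\det D\Psi|$, the transformed problem has matrix $J\,D\Psi^{-1}\cA\,D\Psi^{-T}$ and
right-hand side $Jf$. This matrix is of the form (\ref{eq:form}) near the point.
Apply Theorem~\ref{thm:upper}, and let $\nu_i$ be Lebesgue measure on the image of the $i$th cell.
The loads and the second expression in (\ref{eq:acc}) are unchanged by the transformation, and the first changes by a
bounded factor.

In (ii), sufficiency is (i) with $m=0$. If $H$ is not integrable on a ball, then (\ref{eq:intro}) holds there with $m=1$.
\end{proof}

\begin{exam}\label{ex:ocean}
Let $\cA$ be given by (\ref{eq:model}), where $n$ is smooth and $n_3\ne0$ near $\overline\Omega$, and
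$n\cdot\operatorname{curl}n\not\equiv0$ in $\Omega$. An instance is $n=(0,-x_1,1)/\sqrt{1+x_1^2}$.
Then (\ref{eq:form}) holds on all of $\Omega$ with $r=2$, $m=1$, and $b_l=-n_l/n_3$.
By Corollary~\ref{cor:3d}, Remark~\ref{rem:acc}, and Theorem~\ref{thm:upper}, the smallest maximum nodal error
attainable uniformly in $\delta$ by symmetric monotone schemes with point loads and $\nu(B)\ge c_0$
(for a fixed small $c_0$) is of exact order $N^{-1/2}$. In terms of the mean spacing $N^{-1/3}$, this is order $3/2$. \qed
\end{exam}

\begin{exam}\label{ex:nonsym}
Symmetry cannot be dropped from Theorem~\ref{thm:main}, although the problem is self-adjoint.
Let $\Omega=(0,1)^3$, $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3$, and
$L=-X_1^2-X_2^2-\delta\partial_3^2$. For functions of $t\in\R$ and a label $\omega=\pm1$, define
\[
(\mathcal Dv)(t,\omega)=\frac{5v(t-\omega h,\omega)+3v(t+\omega h,-\omega)+v(t+2\omega h,\omega)-9v(t,\omega)}{6h^2}.
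\]
For $u$ independent of $\omega$, Taylor expansion and direct calculation give
\[
\mathcal Du=u''+\tfrac16\omega hu'''+\tfrac16h^2u''''+O(h^3),\qquad
\mathcal D(\omega u)=\omega\mathcal Du-\omega h^{-2}u(t+\omega h).
\]
It follows that $\mathcal D(u+\frac16\omega h^3u''')=u''+O(h^3\|u\|_{C^5})$.

At each point of $h\Z\times h\Z\times h^{5/2}\Z$ in $\Omega$ take four unknowns, labeled by $(\omega_1,\omega_2)$.
Replace $X_l^2$ by $\mathcal D$ along the line $t\mapsto x+tX_l(x)$, which is an integral curve of $X_l$, acting on the
label $\omega_l$. Use linear interpolation in $x_3$, the three-point difference for $\partial_3^2$, loads $f(x)$, and zero
values outside $\Omega$. The matrix has nonpositive off-diagonal entries and nonnegative row sums.

For $u\in C_c^\infty(\Omega)$, the function $u+\frac16h^3(\omega_1X_1^3u+\omega_2X_2^3u)$ has residual
$O(h^3\|u\|_{C^5})$, since interpolation contributes $O(h^5/h^2)$. Comparison with $4-x_1^2$ shows that the matrix is a
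nonsingular $M$-matrix and that the nodal error is $O(h^3)$. As $N\lesssim h^{-9/2}$, the error is $O(N^{-2/3})$
uniformly in $\delta$. The symmetric barrier for this operator is $N^{-1/2}$. \qed
\end{exam}

\section{Conclusions}\label{sec:conclusion}

We have determined the cost of obtaining the DMP for BVP (\ref{eq:pde}) from a symmetric $M$-matrix when the
anisotropy is strong. The main results are Theorems~\ref{thm:main} and \ref{thm:upper}.

Theorem~\ref{thm:main} shows that no mesh and no stencil give a uniform accuracy better than $N^{-2/(d+m)}$.
Theorem~\ref{thm:upper} attains this rate. Uniform second order is locally possible exactly when the strong directions
are integrable. This always holds in two dimensions and for a single strong direction.
It fails for planar anisotropy with nonzero helicity in three dimensions, where the optimal order is $3/2$.
By Theorem~\ref{thm:fem}, the loss affects every mesh that satisfies the anisotropic nonobtuse angle condition.

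The barrier does not apply to nonsymmetric matrices, by Example~\ref{ex:nonsym}. Nor does it cover nonlinear schemes,
inverse-positive matrices with positive off-diagonal entries \cite{DS}, or schemes with distributed loads that are
judged by their nodal values alone. We have not shown that simplicial meshes attain (\ref{eq:count}), since the
optimal schemes above are difference schemes. The sharp exponent when $H_2$ is not integrable, which for
$H_2$ of constant dimension can occur only if $d\ge4$, is also left open.

\end{document}
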